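\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
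\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}

\title[Motivic classes of character varieties]{Motivic classes of the
$\SL(3,\CC)$- and $\SL(4,\CC)$-character varieties of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawton and Mu\~noz proved that the $\SL(3,\CC)$- and $\PGL(3,\CC)$-character
varieties of a rank $r$ free group have the same $E$-polynomial, and gave a
formula for it. We show that the equality and the formula hold in the localized
Grothendieck ring of varieties. We then show that the classes for $\SL(4,\CC)$
and $\PGL(4,\CC)$ are different for all but finitely many $r$, although their
$E$-polynomials agree. So the conjectured equality of motivic classes for
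Langlands dual groups fails for free groups. The obstruction is $2$-torsion in
cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Given a finitely generated group $\Gamma$ and a complex reductive group $G$, write
$$
\cM(\Gamma,G)=\Hom(\Gamma,G)\quot G
$$
for the character variety. We take $\Gamma$ to be the free group $F_r$, and
compare the Langlands dual groups $\SL(n,\CC)$ and $\PGL(n,\CC)$.

The $E$-polynomial of $\cM(F_r,G)$ was found by Cavazos and Lawton \cite{CL}
for $\SL(2,\CC)$, and by Mozgovoy and Reineke \cite{MR} for $\PGL(n,\CC)$.
Lawton and Mu\~noz \cite[Theorem 1]{LM} found it for $\SL(3,\CC)$, and showed
that it agrees with the one for $\PGL(3,\CC)$; see also \cite{BH}. Florentino,
Nozad and Zamora \cite{FNZ} then proved that
$e(\cM(F_r,\SL(n,\CC)))=e(\cM(F_r,\PGL(n,\CC)))$ for all $n$ and $r$.

The $E$-polynomial of a variety $X$ is a specialization of its class $[X]$ in
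the Grothendieck ring $K_0(\Var_\CC)$. Gonz\'alez-Prieto and Zamora
\cite[Section 1]{GZ} state, as a geometric form of mirror symmetry, the
conjectural equality
\begin{equation}\label{eqn:mirror}
[\cM(\Gamma,G)]=[\cM(\Gamma,{}^LG)] \quad\text{in } K_0(\Var_\CC),
\end{equation}
and support it with a stratification by Levi subgroups. For free groups this
asks whether the equalities of \cite{LM,FNZ} hold for every additive invariant.

Put $q=[\CC]$, and let $\KK$ be the localization of $K_0(\Var_\CC)$ at $q$ and
all $q^i-1$. This is the Grothendieck ring of stacks \cite{Ek1}. Let
$\Lambda\subset\KK$ be the corresponding localization of $\ZZ[q]$. Our result
is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For $n=2,3$ and all $r\geq1$, the classes of $\cM(F_r,\SL(n,\CC))$ and
$\cM(F_r,\PGL(n,\CC))$ in $\KK$ are equal, and are given by their common
$E$-polynomial. For $n=3$ this class is
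\begin{align*}
& (q^8-q^6-q^5+q^3)^{r-1}+(q-1)^{2r-2}(q^{3r-3}-q^{r})
  +\tfrac16 (q-1)^{2r-2}q(q+1)\\
&+\tfrac12 (q^2-1)^{r-1}q(q-1)+\tfrac13 (q^2+q+1)^{r-1}q(q+1)\\
&-(q-1)^{r-1}q^{r-1}(q^2-1)^{r-1}(2q^{2r-2}-q).
\end{align*}
\item For all but finitely many $r$,
$$
[\cM(F_r,\SL(4,\CC))]\neq[\cM(F_r,\PGL(4,\CC))] \quad\text{in }\KK,
$$
and the left hand side does not belong to $\Lambda$.
\end{enumerate}
\end{thm}

An identity in $K_0(\Var_\CC)$ remains true in $\KK$, so part (2) gives:

\begin{cor}
For all but finitely many $r$, the equality \eqref{eqn:mirror} is false for
$\Gamma=F_r$ and $G=\SL(4,\CC)$. For these $r$ the class of
$\cM(F_r,\SL(4,\CC))$ is not a polynomial in $q$. In particular, this variety
has no stratification by pieces of the form $\CC^a\x(\CC^*)^b$.
\end{cor}

The proof of (2) uses the virtual Poincar\'e polynomial with $\FF_2$
coefficients. We write each class as a sum of terms indexed by subalgebras of
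$M_4(\CC)$ (Section \ref{sec:strata}). We do not compute most of these terms.
Instead we show that terms whose dimensions grow with $r$ at different rates
cannot cancel for infinitely many $r$ (Section \ref{sec:slope}). This isolates
the term of the maximal torus. The Klein four-group acts on the powers of that
torus with a highly disconnected locus of non-free orbits, and this produces
torsion in cohomology (Section \ref{sec:klein}). The outcome is a contribution
asymptotic to $-2^r$ in degree $5$ (Section \ref{sec:SL4}).

The idea of detecting classes in $\KK$ by torsion in cohomology is Ekedahl's
\cite{Ek2}, and that of obtaining torsion from a disconnected ramification
locus goes back to Artin and Mumford \cite{AM}. Section \ref{sec:slope} rests
on a finiteness theorem of Sam and Snowden \cite{SS}. Part (1) uses Bergh's
computation \cite{Be} of the classes of $B\PGL(2,\CC)$ and $B\PGL(3,\CC)$, and
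takes the explicit polynomial from \cite{LM}.

\section{Grothendieck rings and virtual Poincar\'e polynomials}\label{sec:K}

Homology and cohomology of spaces have $\FF_2$ coefficients throughout.

\subsection{Equivariant classes}
For a field $\kappa\supset\CC$, define $\KK_\kappa$ in the same way as $\KK$.
Spreading out and noetherian induction give the following principle.
\begin{itemize}
\item[(F)] A $\Lambda$-linear relation between varieties over a base holds if
it holds on the fibers over every scheme-theoretic point of the base.
\end{itemize}
For a linear algebraic group $G$, let $\KK^G$ be the Grothendieck ring of
$G$-varieties, localized as above, modulo the elements whose twist by every
$G$-torsor over every field $\kappa\supset\CC$ vanishes in $\KK_\kappa$. By (F),
an equivariant vector bundle of rank $k$ over $Y$ has class $q^k[Y]$, and its
projectivization has class $(1+\dots+q^{k-1})[Y]$.

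Choose an embedding $G\subset\GL(N,\CC)$. Again by (F), the class of the
quotient stack
$$
\int_G[Y]=\frac{[(Y\x\GL(N,\CC))/G]}{[\GL(N,\CC)]}
$$
defines a $\KK$-linear map $\KK^G\to\KK$. For a free action it equals $[Y/G]$.
In the same way, a normal subgroup $G'$ gives $\int_{G'}:\KK^G\to\KK^{G/G'}$,
with $\int_{G/G'}\int_{G'}=\int_G$. Any closed subgroup $G'$ gives the map
$\Ind_{G'}^G[Y]=[G\x_{G'}Y]$. It is $\KK^G$-linear and satisfies
$\int_G\Ind_{G'}^G=\int_{G'}$. We have $\int_G1=1$ if $G$ is a finite abelian
group or a symmetric group $\Sigma_n$ \cite{Ek2,Be}.

\subsection{Permutation classes}\label{sec:perm}
Let $\Phi$ be a finite group. A \emph{permutation class} is a $\Lambda$-linear
combination of finite $\Phi$-sets. Its \emph{mark} at a subgroup $B$ is obtained
by replacing each set by its number of $B$-fixed points. The marks determine
the class.

For a finite $\Phi$-set $S$, call $(\CC^*)^S$ a \emph{permutation torus}.
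Stratifying $\CC^S$ by supports shows inductively that $[(\CC^*)^S]$ is a
permutation class with mark $\prod_O(q^{|O|}-1)$ at $B$, where $O$ runs over the
$B$-orbits in $S$ (cf.\ \cite{Ro,Be}). These marks are units, so by
Cayley--Hamilton the class has an inverse which is a permutation class. Over a
field, torsors under twisted permutation tori are trivial by Hilbert's
Theorem 90.

A torus with an involution is a product of copies of $\CC^*$ with the trivial
action, $(\CC^*)^2$ with the swap, and $(\CC^*)^2/\CC^*$. So it has a
permutation class with marks in $\ZZ[q]$.

In $\KK^\Phi\ox\QQ$ we have the Burnside idempotents $e_B$, indexed by conjugacy
classes of subgroups and adding up to $1$. The mark of $e_B$ is $1$ at the
conjugates of $B$ and $0$ elsewhere, and $e_B$ is a combination of the sets
$\Phi/B'$ with $B'\subset B$. It annihilates the classes induced from subgroups
containing no conjugate of $B$. If the restriction of $x$ to $B$ is a
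permutation class with mark $\lambda$ at $B$, then $e_Bx=\lambda e_B$.

\subsection{The virtual Poincar\'e polynomial}
By Bittner's presentation of $K_0(\Var_\CC)$ \cite{Bi}, there is a ring
homomorphism $P:\KK\ox\QQ\to\QQ(t)$ such that
$$
P[X]=\sum_k\dim H^k(X)\,t^k \quad\text{for $X$ smooth and projective.}
$$
We have $P(q)=t^2$ and $\deg P\int_G[Y]\leq2(\dim Y-\dim G)$. Write $P^-$ for
the odd part of $P$ as a function of $t$. It vanishes on $\Lambda$.

We need a functorial version of $P$, which originates in \cite{GS}. There is an
exact tensor functor, the weight complex, from Voevodsky's geometric motives
over $\CC$ to the bounded homotopy category of Chow motives, and it is the
identity on Chow motives \cite{Bo,Ao}. For a smooth variety $U$, apply $H_k$
termwise to the weight complex of its motive, and let $W_{j,k}(U)$ be the $j$-th
homology of the result. The standard properties of motives \cite{Vo,De} give:
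\begin{itemize}
\item $W_{j,k}$ is a homotopy invariant functor for morphisms and finite
correspondences. It sends projective bundles and blow-ups with smooth centers to
surjections.
\item If $U$ is projective, then $W_{0,k}(U)=H_k(U)$ and $W_{j,k}(U)=0$ for $j\neq0$.
\item For $Z\subset U$ smooth and closed of codimension $c$, there is an exact
Gysin sequence, natural for morphisms transversal to $Z$,
$$
\cdots\to W_{j,k}(U- Z)\to W_{j,k}(U)\to W_{j,k-2c}(Z)\to W_{j-1,k}(U- Z)\to\cdots
$$
\end{itemize}
Using a normal crossings compactification, we see that $W_{j,k}(U)$ is finite
dimensional and vanishes unless $0\leq 2j\leq k$.

If a finite group $\Phi$ acts on $U$, put $W^\Phi_{j,k}(U)=W_{j,k}((U\x E)/\Phi)$.
Here $E$ is an open subset of a representation on which $\Phi$ acts freely, with
complement of codimension greater than $k$. By the properties above this is
independent of $E$, and $W^\Phi(U)=W^{\Phi/B}(U/B)$ if a normal subgroup $B$ acts
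freely. For $U$ of pure dimension $d$, the Gysin sequence gives the expansion at
$t=\infty$
\begin{equation}\label{eqn:euler}
P\int_\Phi[U]=\sum_{j,k}(-1)^j\dim W^\Phi_{j,k}(U)\,t^{2d-k}.
\end{equation}
By transfer, $W^B(U)\to W^\Phi(U)$ is onto when $B$ has odd index in $\Phi$, and
$W^\Phi(U)=W(U)^\Phi$ when $\Phi$ has odd order. In the latter case, if $U$ is
projective, then $P\int_\Phi[U]$ is the Poincar\'e polynomial of $H^*(U)^\Phi$.

Let $V\subset A_4\subset\Sigma_4$ be the normal Klein group and the alternating
group, and let $D_4\supset V$ be a dihedral subgroup of order $8$.

\begin{lem}\label{lem:S4}
On $\KK^{\Sigma_4}$ we have
$P\int_{D_4}-P\int_{\Sigma_4}=\frac12\big(P\int_V-P\int_{A_4}\big)$.
\end{lem}

\begin{proof}
Let $U$ be a smooth $\Sigma_4$-variety. Homomorphisms between the permutation
modules $\FF_2[\Sigma_4/B]$ act, compatibly with composition, as finite
correspondences modulo $2$ between the varieties $(U\x E)/B$. The group
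$\Sigma_4/V=\Sigma_3$ has a projective simple module $M$ of dimension $2$, and
$$
\FF_2[\Sigma_4/V]\cong\FF_2[\Sigma_4/A_4]\oplus M^2,\qquad
\FF_2[\Sigma_4/D_4]\cong\FF_2\oplus M.
$$
Hence $W^V(U)\oplus W^{\Sigma_4}(U)^2\cong W^{A_4}(U)\oplus W^{D_4}(U)^2$. Now
apply \eqref{eqn:euler}.
\end{proof}

\subsection{Dividing by an involution}\label{sec:inv}
Let $z$ be a central involution of $\Phi$, put $\bar\Phi=\Phi/\la z\ra$, and let
$Y$ be a smooth projective $\Phi$-variety. The fixed locus $F$ of $z$ in
$Y_1=Y\x\PP(\CC[\Phi])$ is smooth and nowhere dense. On $\tilde Y=\Bl_FY_1$, the
fixed locus of $z$ is the exceptional divisor $D$. So $Y'=\tilde Y/\la z\ra$ is a
smooth projective $\bar\Phi$-variety containing $D$. Let $N$ be the normal bundle
of $D$ in $\tilde Y$, and let $N^\x$ be the complement of its zero section. Then
$z$ acts freely on $\tilde Y- D$ and on $N^\x$, and
\begin{equation}\label{eqn:inv}
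(\tilde Y- D)/\la z\ra=Y'- D,\qquad N^\x/\la z\ra=(N^{\ox2})^\x .
\end{equation}

\begin{lem}\label{lem:2gp}
Let $\Phi$ be a $2$-group and let $Y$ be a smooth projective $\Phi$-variety. Then
$P\int_\Phi[Y]\in\ZZ[[t]]$. If $Y$ is unirational, the coefficient of $t$ is zero.
\end{lem}

\begin{proof}
For trivial $\Phi$, use that smooth projective unirational varieties are simply
connected. Otherwise, \eqref{eqn:inv} gives $\int_\Phi[D_c]=\int_{\bar\Phi}[D_c]$,
where $D_c\subset D$ lies over the components of $F$ of codimension $c$. It then
gives $\int_\Phi[\tilde Y]=\int_{\bar\Phi}[Y']$. Thus
$$
[\PP^{|\Phi|-1}]\int_\Phi[Y]=\int_{\bar\Phi}[Y']
-\sum_c\Big(1-\frac1{[\PP^{c-1}]}\Big)\int_{\bar\Phi}[D_c].
$$
Since $P[\PP^k]\equiv1\pmod{t^2}$, the lemma follows by induction on $|\Phi|$.
\end{proof}

\section{Stratification of the character varieties of free groups}\label{sec:strata}

Let $G$ be $\SL(n,\CC)$, $\GL(n,\CC)$ or $\PGL(n,\CC)$. Let $\cS$ run over
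representatives of the finitely many conjugacy classes of semisimple unital
subalgebras of $M_n=M_n(\CC)$. Denote by $G_\cS$ the group of automorphisms of
$\cS$ which preserve the determinant of $M_n$. These are the automorphisms induced
by conjugation in $\GL(n,\CC)$, and $G_\cS$ is a product of groups
$\PGL(a,\CC)\wr\Sigma_b$. According to the choice of $G$, put
$$
H_\cS=\cS\cap\SL(n,\CC),\qquad H_\cS=\cS^\x,\qquad\text{or}\qquad H_\cS=\cS^\x/\CC^*.
$$
In the first two cases, let $\Gen_\cS\subset H_\cS^r$ be the open set of tuples
which generate the algebra $\cS$. The group $G_\cS$ acts freely on it. The points
of the character variety are the classes of semisimple representations, so
\begin{equation}\label{eqn:gen}
[\cM(F_r,G)]=\sum_\cS\int_{G_\cS}[\Gen_\cS].
\end{equation}

For two representatives $\cA$ and $\cS$, let $C_k(\cA,\cS,j)$ be the
$G_\cA\x G_\cS$-variety parametrizing the following data:
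\begin{itemize}
\item a chain $\cB_k\subsetneq\dots\subsetneq\cB_0=\cA$ of unital subalgebras, not
necessarily semisimple;
\item a surjective homomorphism $\cB_k\to\cS$ which preserves determinants and has
kernel of dimension $j$.
\end{itemize}
The kernel consists of nilpotent matrices, so it is the radical of $\cB_k$. Define
$$
c_{\cS,j}=\sum_{\cA,k}(-1)^k\int_{G_\cA}[C_k(\cA,\cS,j)]\in\KK^{G_\cS}.
$$
This class does not depend on $r$ or on the choice of $G$.

\begin{prop}\label{prop:master}
For each of the three groups $G$,
$$
[\cM(F_r,G)]=\sum_{\cS,j}q^{jr}\int_{G_\cS}c_{\cS,j}\,[H_\cS]^r .
$$
\end{prop}

\begin{proof}
Let $G$ be $\SL(n,\CC)$ or $\GL(n,\CC)$. For $\rho\in H_\cA^r$, take the
alternating sum over $k$ of the classes of the varieties of chains with
$\rho\in\cB_k^r$. It is $1$ if $\rho$ generates $\cA$. Otherwise it is $0$, as we
see by inserting or deleting the algebra generated by $\rho$. By (F),
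$[\Gen_\cA]$ is the alternating sum of the varieties of pairs (chain, $\rho$).

Each $\cB_k$ has a surjection as above onto exactly one $\cS$, and these
surjections form a $G_\cS$-torsor. Given one of them, the possible $\rho$ form an
affine bundle of rank $jr$ over $H_\cS^r$. Substituting in \eqref{eqn:gen} gives
the formula.

Finally, $\cM(F_r,\PGL(n,\CC))$ is the quotient of $\cM(F_r,\GL(n,\CC))$ by
$(\CC^*)^r$, which acts with finite stabilizers. Each reduced fiber is a torsor
under a split torus of rank $r$. So the two classes differ by the factor
$(q-1)^r$, and so do the two right hand sides.
\end{proof}

\section{Classes of the character varieties for $n=2$ and $n=3$}\label{sec:SL3}

Here we prove Theorem \ref{thm:main}(1). The $E$-polynomial extends to $\KK$ and
is injective on $\Lambda$. In view of \cite{LM}, it is enough to show that the
classes lie in $\Lambda$. By the last paragraph, we may take $G=\SL(n,\CC)$ or
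$\GL(n,\CC)$. We show that every term of \eqref{eqn:gen}, and every class
$[\Gen_\cS]\in\KK$, lies in $\Lambda$. The case $n=2$ is done first.

\subsection{The reducible locus}
The diagonal torus $T\subset G$ has a permutation class for $\Sigma_n$. This is
clear except for $\SL(3,\CC)$. In that case let $R_2$, $R_3$, $R_6$ be the
permutation tori of the transitive $\Sigma_3$-sets of these sizes. The character
lattice of $R_6/R_2R_3$ is the root lattice twisted by the sign, which is
isomorphic to the weight lattice. So $T\cong R_6/R_2R_3$. A torsor under a twist
of $R_2R_3=(R_2\x R_3)/\CC^*$ is a Brauer class killed by $2$ and by $3$, hence is
trivial. Therefore $[T]=(q-1)[R_6]/([R_2][R_3])$.

The algebras $\cS\neq M_n$ are the following.
\begin{itemize}
\item $\cS=\CC$, or $n=3$ and $\cS\cong\CC^2$. Then $G_\cS$ is trivial and
$[\Gen_\cS]\in\ZZ[q]$.
\item $\cS=\CC^n$. Then $G_\cS=\Sigma_n$, and $\Gen_\cS$ is obtained from $T^r$ by
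removing the translates of the previous pieces. So it has a permutation class,
whose integral lies in $\Lambda$.
\item $n=3$ and $\cS=M_2\x\CC$. Then $\Gen_\cS$ is the space of irreducible
representations in $\GL(2,\CC)$, possibly multiplied by $(\CC^*)^r$. This is
covered by the case $n=2$.
\end{itemize}

\subsection{The irreducible representations}
Consider the pairs consisting of $\rho\in G^r$ and a chain of $k\geq0$ proper
nonzero invariant subspaces, counted with sign $(-1)^k$. Projecting to the flag
varieties shows that their total class lies in $\ZZ[q]$. Now project to $G^r$
instead.

The irreducible $\rho$ contribute $[\Gen_{M_n}]$. A non-semisimple $\rho$, with
socle $S$, contributes zero because of the following sign-reversing involution. If
$U$ is the first member of the chain not contained in $S$, insert or delete
$U\cap S$. If there is no such $U$, insert or delete $S$. (This is the Hall algebra
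inversion used in \cite{Re,MR}.)

The semisimple $\rho$ of type $\cS\neq M_n$ contribute the varieties
$\PGL(n,\CC)\x_{N_\cS}(\Gen_\cS\x\,\mathrm{Fl})$, where $N_\cS$ is the normalizer
of $\cS$ and $\mathrm{Fl}$ is a variety of chains of $\cS$-submodules. If
$\cS\neq\CC^n$, then $N_\cS$ is the whole group or is isomorphic to $\GL(2,\CC)$.
So the bundle is Zariski locally trivial, and its class is in $\Lambda$. If
$\cS=\CC^n$, its class is the integral over $\Sigma_n$ of the permutation class
$[\GL(n,\CC)]\,[\Gen_\cS]\,[\mathrm{Fl}]/[(\CC^*)^n]$. We conclude that
$[\Gen_{M_n}]\in\Lambda$.

\subsection{The irreducible locus}
A $\PGL(n,\CC)$-torsor over a field is a central simple algebra $A$ of degree $n$.
Since $n$ is prime, $A$ is split or is a division algebra. Let $\PP$ be
$\PP^{n-1}$ with its natural action, and put
$$
\varepsilon_0=[\PP]/(1+\dots+q^{n-1}),\qquad \varepsilon_1=1-\varepsilon_0 .
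$$
The algebra $A$ splits at every point of the twist of $\PP$. So (F) shows that
$\varepsilon_0[Z]$ is unchanged when the action on $Z$ is made trivial. It also
shows that $\varepsilon_1[Z]=0$ if $A$ splits at every point of every twist of
$Z$. The stabilizer of a point of $\PP$ is a special group, and hence
$$
\int_{\PGL(n,\CC)}\varepsilon_0[Z]=[Z]/[\PGL(n,\CC)].
$$
Bergh's theorem \cite{Be} says that $\int_{\PGL(n,\CC)}1=1/[\PGL(n,\CC)]$ for
$n=2,3$. Equivalently, $\int\varepsilon_1=0$. It therefore remains to prove that
$\varepsilon_1[\Gen_{M_n}]\in\Lambda\varepsilon_1$.

Let $\Ind$ denote induction from the normalizer of the diagonal torus, and let
$\zeta\in\ZZ[q]$ be the class of the center of $G$. A subalgebra of a division
algebra of prime degree is the center, a maximal subfield, or the whole algebra.
Hence
\begin{equation}\label{eqn:div}
\varepsilon_1[G]^r=\varepsilon_1\big([\Gen_{M_n}]+\zeta^r+\Ind([T]^r-\zeta^r)\big).
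\end{equation}
We claim that $\varepsilon_1\Ind[\Sigma_n/B]\in\Lambda\varepsilon_1$ for every
$B\subset\Sigma_n$. The twist of $\Ind1$ is the variety of maximal \'etale
subalgebras $K\subset A$. Write $K^0\subset A^0$ for the trace zero subspaces.
\begin{itemize}
\item If $B$ is intransitive, then $A$ splits at every point, and we get $0$.
\item Let $B=\Sigma_n$. When $A$ is a division algebra, each line in $A^0$ lies in
a unique $K^0$. So $\varepsilon_1[\PP^{n-2}]\Ind1=\varepsilon_1[\PP^{n^2-2}]$.
\item Let $n=3$ and $B=A_3$. Then $\Sigma_3/B$ is the set of isotropic lines of the
trace form on $K^0$. So we get $\varepsilon_1$ times the quadric $\Trd(a^2)=0$ in
$\PP(A^0)$. This quadric splits over an extension of odd degree. By Springer's
theorem it is split, so its class is a fixed polynomial in $q$.
\end{itemize}
This proves the claim. For $r=1$ the set $\Gen_{M_n}$ is empty, and
\eqref{eqn:div} gives $\varepsilon_1[G]\in\Lambda\varepsilon_1$. Then
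\eqref{eqn:div} gives $\varepsilon_1[\Gen_{M_n}]\in\Lambda\varepsilon_1$ for all
$r$. This proves Theorem \ref{thm:main}(1).

The argument also shows that, for $G=\SL(2,\CC)$ or $\PGL(2,\CC)$,
\begin{equation}\label{eqn:rank2}
\int_{\PGL(2,\CC)}[G]^r=(q^3-q)^{r-1}.
\end{equation}

\section{Dependence on the rank of the free group}\label{sec:slope}

\begin{defn}
An \emph{exponential polynomial} is a function on the integers $r\geq0$ given by a
finite sum $\sum_{i\geq1}p_i(r)\,i^r$, with $p_i\in\QQ[r]$. A sequence
$(x_r)_{r\geq0}$ in $\QQ(t)$ has \emph{slope} $d$ if its expansion at $t=\infty$
has the form
$$
x_r=\sum_{k\geq k_0}a_k(r)\,t^{2dr-k},
$$
where $k_0$ is independent of $r$ and every $a_k$ is an exponential polynomial.
\end{defn}

It is essential that the formula for $a_k$ holds for all $r$, and not only for $r$
large compared with $k$.

\begin{lem}\label{lem:sep}
For finitely many integers $d$, let $x^{(d)}$ be a sequence of slope $d$. If
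$\sum_dx^{(d)}_r=0$ for infinitely many $r$, then $x^{(d)}_r=0$ for all $d$ and $r$.
\end{lem}

\begin{proof}
Take the largest $d$, and fix $k$. For large $r$, only $x^{(d)}_r$ contributes to
the coefficient of $t^{2dr-k}$. So $a_k$ has infinitely many zeros, and vanishes
identically. Thus $x^{(d)}=0$, and we continue by induction.
\end{proof}

\begin{prop}\label{prop:slope}
For every $c\in\KK^{G_\cS}$, the sequence $P\int_{G_\cS}c\,[H_\cS]^r$ has slope
$\dim H_\cS$.
\end{prop}

The rest of this section proves this proposition.

\subsection{Finite generation}
By a \emph{module} we mean a contravariant functor from nonempty finite sets and
surjections to $\FF_2$-vector spaces. Sam and Snowden \cite[Section 8.1]{SS} prove
the following two facts.
\begin{itemize}
\item Submodules of finitely generated modules are finitely generated.
\item If $M$ is finitely generated, then $\dim M(\{1,\dots,m\})$ agrees with an
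exponential polynomial for large $m$.
\end{itemize}

A \emph{system} for a finite group $\Phi$ is a contravariant functor $S\mapsto Y_S$
from the same category to smooth projective $\Phi$-varieties and closed embeddings,
such that $S\mapsto H_k(Y_S^B)$ is finitely generated for all $k$ and all
$B\subset\Phi$. For smooth projective $Y$ and $Z$, the varieties $Y^S\x Z$ form a
system. Indeed, model $Y^B$ and $Z^B$ by finite simplicial sets $Y_\bullet$ and
$Z_\bullet$. Then $H_k((Y^S\x Z)^B)$ is a subquotient of the finitely generated
module $\FF_2[Y_k^S\x Z_k]$.

\begin{lem}\label{lem:fg}
For every system, the modules $S\mapsto W^\Phi_{j,k}(Y_S)$ are finitely generated.
\end{lem}

\begin{proof}
By transfer we may assume that $\Phi$ is a $2$-group. We use induction on its
order, the trivial group being clear. Apply Section \ref{sec:inv} to each $Y_S$,
and drop the index $S$. A fixed scheme pulls back to the fixed scheme under an
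equivariant closed embedding. So $\tilde Y$, $D$ and $Y'$ are functorial, with
closed embeddings as transition maps. Those of $\tilde Y$ and $Y'$ are transversal
to $D$.

We check that these are systems. This is clear for $Y_1$ and $F$.
\begin{itemize}
\item $D^B$ is the disjoint union, over the characters $\chi$ of $B$, of the
projectivized $\chi$-eigenbundles of the normal bundle of $F$ along $F^B$. By the
Leray--Hirsch theorem, $H_*(D^B)$ embeds naturally in
$\bigoplus_\chi H_*(F^B\x\CC\PP^\infty)$.
\item For $\tilde Y$, use $H_*(\tilde Y^B,D^B)=H_*(Y_1^B,F^B)$.
\item Let $z\in B$ and $\bar B=B/\la z\ra$. Then
$$
H_*\big((Y')^{\bar B},\tilde Y^B\big)
=\bigoplus_{B'}H_*\big(\tilde Y^{B'}/\la z\ra,\tilde Y^B\big),
$$
where $B'$ runs over the complements of $\la z\ra$ in $B$. Since $z$ acts freely on
$\tilde Y^{B'}-\tilde Y^B$, each summand is the limit of a natural first quadrant
spectral sequence with terms $H_a(\la z\ra;H_b(\tilde Y^{B'},\tilde Y^B))$. These
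are subquotients of $H_b(\tilde Y^{B'},\tilde Y^B)$, so they are finitely generated.
\end{itemize}
By induction, $W^{\bar\Phi}(Y')$ and $W^{\bar\Phi}(D)$ are finitely generated in
each bidegree. By \eqref{eqn:inv} and the Gysin sequences for $\bar\Phi$, so are
$W^\Phi(\tilde Y- D)$ and $W^\Phi(N^\x)$. The exact sequence
$$
W^\Phi_{j,k}(N^\x)\to W^\Phi_{j,k}(D)\to W^\Phi_{j,k-2}(D)
$$
and induction on $k$ give the same for $W^\Phi(D)$. One more Gysin sequence gives
it for $W^\Phi(\tilde Y)$, which surjects onto $W^\Phi(Y)$.
\end{proof}

\subsection{Finite groups}

\begin{lem}\label{lem:finite}
Let $\Phi$ be a finite group acting, with a fixed point, on a smooth
quasi-projective variety $H$ of pure dimension $d$. Then $P\int_\Phi c\,[H]^r$ has
slope $d$ for every $c\in\KK^\Phi$.
\end{lem}

\begin{proof}
Suppose first that $H=Y$ is projective. By equivariant resolution of singularities
we may take $c=[Z]$, with $Z$ smooth, projective and of pure dimension. By
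\eqref{eqn:euler}, we must show that the dimension of $M(S)=W^\Phi_{j,k}(Y^S\x Z)$
is an exponential polynomial in $r=|S|\geq0$.

We use cross-effects, as in \cite{Pi}. Replacing the $s$-th coordinate by the fixed
point defines commuting idempotents $\pi_s$ on $M(S)$, for $s\in S$. Put
$\bar M(S)=M(S)/\sum_s\pi_sM(S)$. Decomposing into joint eigenspaces gives
$M(S)\cong\bigoplus_{S'\subset S}\bar M(S')$, so
$$
\dim M(S)=\sum_{m\geq0}\binom rm\dim\bar M(\{1,\dots,m\}).
$$
The diagonal map of a surjection $f:S\to S'$ sends the image of $\pi_{f(s)}$ into
that of $\pi_s$. So $\bar M$ is a quotient module of $M$, and it is finitely
generated by Lemma \ref{lem:fg}. Hence $\dim\bar M(\{1,\dots,m\})$ is the sum of a
function of finite support and a combination of functions $\binom mb i^m$, with
$i\geq1$. The first part contributes a polynomial in $r$. For the second, we have
$$
\sum_m\binom rm\binom mb i^m=\binom rb i^b(i+1)^{r-b}\quad\text{for all }r\geq0 .
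$$
This settles the projective case.

In general, let $Y$ be a smooth projective equivariant compactification of $H$,
with boundary $\partial$. Then
$$
P\int_\Phi c\,[H]^r=\sum_{b\geq0}(-1)^b\binom rb P\int_\Phi c\,[\partial]^b[Y]^{r-b}.
$$
Each summand has slope $d$, because the polynomial $\binom rb$ vanishes for
$0\leq r<b$. Its degree is at most $2dr-2b+C$, with $C$ depending only on $c$. So
each coefficient involves a number of summands bounded independently of $r$.
\end{proof}

\subsection{The groups $G_\cS$}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
Let $Z\subset K\subset\cS$ be the center and the diagonal subalgebra of the product
of matrix algebras $\cS$. The stabilizer of $K$ in $G_\cS$ is $N=T\rtimes\Pi$, where
$T=K^\x/Z^\x$ and $\Pi$ is a permutation group. Let $\Phi=T[n!]\rtimes\Pi$, where
$T[n!]$ is the $n!$-torsion subgroup.

A twist of $N/\Phi$ is a torsor under a twist of $T$, and its class in $H^1$ is a
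multiple of $n!$. This $H^1$ is the kernel of $\Br Z\to\Br K$ for the twisted
algebras, which is killed by $n!$. So the torsor is trivial, and
$[K^\x]=[N/\Phi][Z^\x]$ in $\KK^N$.

Let $K^{rs}\subset K$ consist of the elements with distinct entries. By the previous
paragraph, the class of $G_\cS\x_N(K^{rs}\x K^\x)$ lies in the ideal
$I=\Ind_\Phi^{G_\cS}\KK^\Phi$. This variety is a dense open set in a vector bundle
over the dense open set $G_\cS\x_NK^{rs}\subset\cS$. So its class is $q^a(1-\delta)$,
where $q^a\delta$ is an integer combination of varieties of dimension less than $a$.

It follows that $c(1-\delta^b)\in I$ for all $b\geq1$. Put $d=\dim H_\cS$. By Lemma
\ref{lem:finite}, the sequence $P\int_{G_\cS}c(1-\delta^b)[H_\cS]^r$ has slope $d$.
It differs from $P\int_{G_\cS}c\,[H_\cS]^r$ by a function of degree at most
$2dr-2b+C$, with $C$ depending only on $c$. Since $b$ is arbitrary, the result
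follows.
\end{proof}

\section{The Klein group and the maximal torus of $\SL(4,\CC)$}\label{sec:klein}

From now on, $T$ is the diagonal torus of $\SL(4,\CC)$. Fix a smooth projective toric
compactification $Y$ of $T$ to which the action of $\Sigma_4$ extends \cite{CHS}. For
two sequences of power series, write $x_m\equiv y_m$ if the coefficients of $t$,
$t^3$ and $t^5$ in $x_m-y_m$ are $O(m^2)$.

\begin{prop}\label{prop:klein}
We have
$$
P^-\int_V[Y]^m\equiv2^m(t^3+2t^5),\qquad P^-\int_{A_4}[Y]^m\equiv2^m\,t^3 .
$$
\end{prop}

We prove this in four steps, assuming $m\geq4$. Let $\sigma_1,\sigma_2,\sigma_3$ be
the involutions in $V$, and let $\chi_i$ be the character of $V$ with kernel
$\la\sigma_i\ra$. The group $C_3=A_4/V$ permutes the indices cyclically. The letters
$i,j,k$ denote the three indices in some order.

\subsection{The fixed loci}\label{sec:fixed}
A transitive subgroup of $\Sigma_4$ fixes no nonzero cocharacter of $T$. So it
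preserves no nonzero cone of the fan, and no $T$-orbit in $Y- T$. In particular,
$Y^V$ consists of the four scalar matrices.

The involution $(12)(34)$ fixes the matrices $\diag(a,a,b,b)\in T$, where $ab=\pm1$.
These form two curves, whose closures are disjoint copies of $\PP^1$. One contains
the scalars with square $1$, and the other those with square $-1$. The key point is
that this pairing of the four scalars is the same for all three involutions.

Put $\Omega=(Y^m)^V$ and $\Omega_i=(Y^m)^{\sigma_i}$. Squaring divides the finite set
$\Omega$ into $2^m$ \emph{packets}, indexed by $\{\pm1\}^m$. For each $i$, the
components of $\Omega_i$ that meet $\Omega$ are $2^m$ copies of $(\PP^1)^m$, one
through each packet. On each factor $V$ acts through an involution.

The set $\Omega_i$ meets each torus orbit in finitely many translates of a subtorus.
So all its components are rational, with classes in $\ZZ[q]$. An involution of a
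smooth projective rational variety has a fixed point. Hence the components that do
not meet $\Omega$ are swapped in pairs by $V$. It follows that
\begin{equation}\label{eqn:Omega}
\int_V[\Omega_i-\Omega]=[(\Omega_i-\Omega)/V]\in\ZZ[q].
\end{equation}

\subsection{A resolution}
Let $X$ be the $V$-Hilbert scheme of $Y^m$ (cf.\ \cite{Na}). It parametrizes the
invariant subschemes $Z$ of length $4$ for which $\cO_Z$ is the regular
representation. It is projective and has an action of $C_3$. The map $X\to Y^m/V$ is
an isomorphism over the set $U$ of free orbits. The tautological algebra on $X$ is
$\cO\oplus\cL_1\oplus\cL_2\oplus\cL_3$, where $\cL_i$ is a line bundle of weight
$\chi_i$. Let $D_i$ be the zero locus of the product $\cL_j\ox\cL_k\to\cL_i$. We write
$D_{ij}=D_i\cap D_j$, $D_{123}=D_1\cap D_2\cap D_3$, $D=D_1\cup D_2\cup D_3$ and
$D_i^\circ=D_i-(D_j\cup D_k)$.

Over a neighborhood of a point of $\Omega_i-\Omega$, the variety $X$ is the quotient by
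$\sigma_i$ of the blow-up along $\Omega_i$, and $D_i$ is the exceptional divisor.

Near a point of $\Omega$ there are three blocks of $m$ local coordinates, of weights
$\chi_1,\chi_2,\chi_3$. They generate $\cO_Z$, so at least two blocks are nonzero in
$\cO_Z$. Let $x_i$ denote a chosen coordinate in block $i$. We get two types of charts,
each isomorphic to $\CC^{3m}$ in the linear model.
\begin{itemize}
\item $\cO_Z$ has basis $1,x_1,x_2,x_3$. The other coordinates in block $i$ are
arbitrary multiples of $x_i$. The relations are $x_jx_k=s_ix_i$ and $x_i^2=s_js_k$,
with free parameters $s_1,s_2,s_3$.
\item $\cO_Z$ has basis $1,x_i,x_j,x_ix_j$. The other coordinates in blocks $i$ and $j$
are arbitrary multiples of $x_i$ and $x_j$, and those in block $k$ are arbitrary
multiples of $x_ix_j$. The relations are $x_i^2=s_j$ and $x_j^2=s_i$, with free
parameters $s_i,s_j$. This chart does not meet $D_k$.
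\end{itemize}
In each chart, $s_i$ is an equation of $D_i$. We read off the following facts.
\begin{enumerate}
\item[(a)] $X$ is smooth, and $D=X- U$ is a simple normal crossings divisor.
\item[(b)] $D_i^\circ$ is a projective bundle over $(\Omega_i-\Omega)/V$, on whose
fibers $\cL_j$ has degree $1$.
\item[(c)] $D_{ij}$ and $D_{123}$ have one component over each point of $\Omega$, and
no others. A component of $D_{123}$ is $(\PP^{m-1})^3$. A component of $D_{ij}$ is the
$\PP^m$-bundle over $\PP^{m-1}\x\PP^{m-1}$ which parametrizes the quotients $\cL_k$ of
$\cO^m\oplus(\cL_i\ox\cL_j)$.
\end{enumerate}
Let $\ell_i$ be the first Chern class of $\cL_i$ modulo $2$. By (c), $H^2$ of each
component of $D_{ij}$ is identified with the vector space $L$ with basis
$\ell_1,\ell_2,\ell_3$. Every $D_i$ has class $v=\ell_1+\ell_2+\ell_3$.

\subsection{Reduction to the cohomology of $X$}
By (b), (c) and \eqref{eqn:Omega}, the classes of $D_i^\circ$, $D_i$, $D_{ij}$ and
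$D_{123}$ lie in $\ZZ[q]$. The last three varieties are smooth and projective, so they
have no odd cohomology. Stratifying by stabilizers gives
\begin{align*}
\int_V[Y]^m&=[X]-[D]+3\int_V[\Omega_1-\Omega]+4^m,\\
\int_{A_4}[Y]^m&=\int_{C_3}\big([X]-[D_{123}]\big)-[D_1^\circ]-[D_{12}- D_{123}]
+\int_V[\Omega_1-\Omega]+4^m\int_{A_4}1 .
\end{align*}
The space $BV$ is approximated by $(\CC^*)^2$-bundles over products of projective
spaces. So $W^V_{a,b}(\mathrm{pt})=0$ for odd $b$, by the Gysin sequence. By transfer
the same holds for $A_4$, and therefore $P^-\int_{A_4}1=0$. We obtain
\begin{equation}\label{eqn:X}
P^-\int_V[Y]^m=\sum_{b\text{ odd}}\dim H^b(X)\,t^b,\qquad
P^-\int_{A_4}[Y]^m=\sum_{b\text{ odd}}\dim H^b(X)^{C_3}\,t^b .
\end{equation}

The variety $X$ is unirational, so $H^1(X)=0$. Since $Y$ is connected with no odd
cohomology, $\dim H^b(Y^m)=O(m^2)$ for $b\leq5$. The loci $\Omega_i$ have codimension
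at least $m$, so removing them does not change these groups. The Cartan--Leray spectral
sequence then gives $\dim H^b(U)=O(m^2)$ for $b\leq5$. By the exact sequence
$$
H^{b-1}(U)\to H^b_D(X)\to H^b(X)\to H^b(U),
$$
Proposition \ref{prop:klein} follows from \eqref{eqn:X} and the next lemma.

\subsection{Cohomology supported on $D$}

\begin{lem}
As $C_3$-modules, $H^3_D(X)\cong\FF_2^{\,2^m}$ and $H^5_D(X)\cong(L/v)^{2^m}$. Here
$L/v$ is two-dimensional and has no nonzero invariants.
\end{lem}

\begin{proof}
The Mayer--Vietoris spectral sequence for $H^*_D(X)$ has as its rows the complexes of
Gysin maps
\begin{equation}\label{eqn:MV}
H^{p-2}(D_{123})\to\bigoplus_{i<j}H^p(D_{ij})\to\bigoplus_iH^{p+2}(D_i),
\end{equation}
with the middle term in total degree $p+3$. The rows with $p$ odd vanish, so the
sequence degenerates at $E_2$. Thus $H^{p+3}_D(X)$ is the middle cohomology of
\eqref{eqn:MV} for even $p$. By (c), we regard elements of $H^0(D_{ij})$ and
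$H^2(D_{ij})$ as functions on $\Omega$, with values in $\FF_2$ and $L$ respectively.
For $p=2$ the boundaries are the triples $(a,a,a)$, with $a:\Omega\to\FF_2v$ arbitrary.

Fix $i$, and let $K^p_i$ be the kernel of
$H^p(D_{ij})\oplus H^p(D_{ik})\to H^{p+2}(D_i)$. The Leray spectral sequence of
$D_i^\circ\subset D_i$ degenerates for the same reason. For even $p$, it gives a residue
isomorphism
$$
H^{p+1}(D_i^\circ)\cong K_i^p/\operatorname{im}H^{p-2}(D_{123}),
$$
compatible with multiplication by $H^*(D_i)$.

We work over the component $C\cong(\PP^1)^m$ of $\Omega_i$ through one packet. Let $u$ be
the class of the double cover $C-\Omega\to(C-\Omega)/V$. In degrees at most $3$, the
cohomology of $(C-\Omega)/V$ is the $\ZZ/2$-equivariant cohomology of $(\PP^1)^m$. So
$H^1$ is spanned by $u$, and $H^3$ by the products of $u$ with divisor classes. By (b),
the same holds on $D_i^\circ$ once we add the divisor class $\ell_j$.

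Over $D_i^\circ$ the double cover is given by the product $\cL_i^{\ox2}\to\cO$. This
vanishes to first order along $D_{ij}$ and $D_{ik}$, so the residue of $u$ is $(1,1)$.
Hence $K_i^0$ consists of the pairs $(a,a)$ with $a$ constant on each packet. This gives
$H^3_D(X)\cong\FF_2^{\,2^m}$.

The divisor classes on $(C-\Omega)/V$ extend to the smooth variety
$\bar C=(\Bl_{\Omega\cap C}C)/V$. In every chart that meets $D_i$, block $i$ is nonzero
in $\cO_Z$, and its direction is defined. So our component of $D_i$ maps to $\bar C$. Over
a point of $\Omega$, both $D_{ij}$ and $D_{ik}$ map to the exceptional $\PP^{m-1}$, whose
hyperplane class pulls back to $\ell_i$. Thus each of these divisor classes restricts to
the same multiple of $\ell_i$ on both. We conclude that:
\begin{itemize}
\item every element of $K_i^2$ is a pair $(a,a)$, where $a:\Omega\to L$ is constant on each
packet modulo $\la v,\ell_i\ra$;
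\item $K_i^2$ contains all pairs $(a,a)$ where $a$ is constant on each packet modulo $v$.
\end{itemize}
Since $\la v,\ell_1\ra\cap\la v,\ell_2\ra=\la v\ra$, the cycles in \eqref{eqn:MV} for $p=2$
are exactly the triples $(a,a,a)$ with $a$ constant on each packet modulo $v$. So
$H^5_D(X)\cong(L/v)^{2^m}$. Finally, $C_3$ fixes $\Omega$ pointwise and permutes the
$\ell_i$ cyclically.
\end{proof}

\section{Classes of the character varieties for $\SL(4,\CC)$ and $\PGL(4,\CC)$}\label{sec:SL4}

Now we prove Theorem \ref{thm:main}(2). Let $G$ be $\SL(4,\CC)$ or $\PGL(4,\CC)$, so that
$\dim H_\cS=\dim\cS-1$. Put
$$
x^{(d)}_r(G)=\sum_{\dim\cS-1+j=d}P^-\Big(q^{jr}\int_{G_\cS}c_{\cS,j}[H_\cS]^r\Big).
$$
By Propositions \ref{prop:master} and \ref{prop:slope}, we have
$P^-[\cM(F_r,G)]=\sum_dx_r^{(d)}(G)$, and $x^{(d)}(G)$ has slope $d$.

Suppose that one of the two assertions of Theorem \ref{thm:main}(2) fails for infinitely
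many $r$. Then Lemma \ref{lem:sep} gives
\begin{equation}\label{eqn:absurd}
x^{(3)}(\SL(4,\CC))=x^{(3)}(\PGL(4,\CC))\qquad\text{or}\qquad x^{(3)}(\SL(4,\CC))=0 .
\end{equation}
These are identities between sequences of rational functions, so we may now expand at $t=0$.
Call a sequence \emph{negligible} if its coefficient of $t^5$ is bounded by a polynomial in
$r$. Both alternatives in \eqref{eqn:absurd} contradict the following proposition, which
therefore completes the proof.

\begin{prop}\label{prop:three}
The sequence $x_r^{(3)}(\PGL(4,\CC))$ is negligible, and so is
$x_r^{(3)}(\SL(4,\CC))+2^rt^5$.
\end{prop}

\subsection{The negligible strata}
A sequence $f(t)\lambda(t^2)^r$ is negligible if $f\in\QQ(t)$ and $\lambda$ is a polynomial
with $|\lambda(0)|\leq1$. The pairs $(\cS,j)$ with $\dim\cS+j=4$ are as follows.

\begin{itemize}
\item $j\geq1$. Then $\cS$ is commutative and $G_\cS$ has order at most $2$. The variety
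$H_\cS$ is a disjoint union of copies of a torus with involution, since each component
contains a scalar matrix. So it has a permutation class with marks in $\ZZ[q]$. The marks of
$q^j[H_\cS]$ vanish at $q=0$, and the term is negligible.

\item $j=0$ and $\cS=M_2\ox1$. The algebras containing $\cS$ have the form $M_2\ox\cB'$, and
$G_\cS=\PGL(2,\CC)$ acts only on the first factor. So $c_{\cS,0}$ lies in the image of $\KK$.
The variety $H_\cS$ is $\PGL(2,\CC)$, or two copies of $\SL(2,\CC)$. By \eqref{eqn:rank2} the
term is negligible, with $\lambda=q^3-q$ or $\lambda=2(q^3-q)$.

\item $j=0$, $\cS=\CC^4$ and $G=\PGL(4,\CC)$. Then $[H_\cS]=[(\CC^*)^4]/(q-1)$ has marks with
constant term $\pm1$, and the term is negligible.

\item $j=0$, $\cS=\CC^4$ and $G=\SL(4,\CC)$, so that $H_\cS=T$. We split this term using the
idempotents $e_B$ of $\Sigma_4$. If $B$ fixes an index, then $T$ is a permutation torus for
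$B$. If $B\subset\Sigma_2\x\Sigma_2$, then $T\cong\{y_1y_2=y_3y_4\neq0\}$, and
$$
[T]=1+(q-1)[Q]-\big(1+(q-1)[S]\big)\big(1+(q-1)[S']\big).
$$
Here $S=\{1,2\}$, $S'=\{3,4\}$, and $Q\subset\PP^3$ is the quadric $y_1y_2=y_3y_4$. Projection
from the fixed point $(1:1:1:1)$ gives $[Q]=1+q[S'']+q^2$, with $S''$ a set of two elements.
In both cases the mark at $B$ has constant term $\pm1$. So the intransitive subgroups $B$ give
negligible terms.
\end{itemize}

This proves the first half of Proposition \ref{prop:three}. Let $e$ be the sum of the $e_B$
with $B$ transitive, and write $h=[T]$ and $c=c_{\CC^4,0}$. It remains to show that the
coefficient of $t^5$ in $P\int_{\Sigma_4}e\,c\,h^r$ is $-2^r+O(r^2)$.

\subsection{The coefficient of the maximal torus}
View $\Sigma_4$ as the symmetry group of a tetrahedron. Let $R_4$, $R_6$, $R_{12}$ and $R_3$ be
the permutation tori of its vertices, its edges, its incident vertex--edge pairs, and its pairs
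of opposite edges. Put $\bar T=R_4/\CC^*$, and define classes in $\KK^{\Sigma_4}$ by
$\beta=\int_{\bar T}1$ and $w=[\Sigma_4/D_4]$.

\begin{lem}\label{lem:c}
We have $\displaystyle e\,c=e\Big(\frac{q^2}{1+q^2}\,w+(w-1)(\beta-1)\Big)$.
\end{lem}

\begin{proof}
Subalgebras of $M_4$ containing the diagonal correspond to preorders on $\{1,2,3,4\}$, and the
semisimple ones to partitions $\pi$. The automorphisms of the algebra of $\pi$ which fix the
diagonal form the torus $T_\pi=R_4/(\CC^*)^\pi$. So $c$ is a sum over the $\Sigma_4$-orbits of
chains of preorders which start at the discrete partition and end at a partition $\pi$. A chain
with $k$ steps and stabilizer $B$ contributes $(-1)^k\Ind_B^{\Sigma_4}\int_{T_\pi}1$.

After multiplying by $e$, only the chains with transitive stabilizer remain. A preorder
invariant under a transitive group is a partition into equal blocks. For $\pi$ of type $(2,2)$,
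the torus $T_\pi$ is isomorphic to the kernel of the norm $R_4\to(\CC^*)^\pi$. Hence
$\int_{T_\pi}1=[(\CC^*)^\pi]/[R_4]$, which has mark $1/(1+q^2)$ at the transitive subgroups of
$D_4$. The four remaining types of chains give
$$
e\,c=e\Big(1-\frac w{1+q^2}-\beta+w\beta\Big),
$$
which is the stated formula.
\end{proof}

The next lemma is in the spirit of Formanek's study of generic $4\x4$ matrices \cite{Fo}.

\begin{lem}\label{lem:beta}
In $\KK^{A_4}$ we have $\beta=\alpha h$, where $\alpha$ is a permutation class whose marks at
$V$ and $A_4$ are
$$
\frac1{(1+q+q^2+q^3)^2}=1-2q+\cdots,\qquad \frac{1+q+q^2}{1+q^4+q^8}=1+q+\cdots .
$$
\end{lem}

\begin{proof}
Put $T_0=R_6/\CC^*$, $T_1=R_3/\CC^*$ and $T_2=R_{12}/R_4$. There are exact sequences
$$
1\to\bar T\to T_0\to T_1\to1,\qquad 1\to T_0\to T_2\to T'\to1 .
$$
The first is given by the action of $\bar T$ on $\PP(\wedge^2\CC^4)$ and by the norm. The second
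defines $T'=R_{12}/R_4R_6$. The character lattice of $T'$ is the first integral homology of the
subdivided edge graph of the tetrahedron. It is generated by the four oriented faces, with the
single relation that their sum is zero. Since $A_4$ preserves orientations, $T'\cong T$ as
$A_4$-tori.

Now twist over any field $\kappa$. The groups $H^1(\kappa,T_1)$ and $H^1(\kappa,T_2)$ are
relative Brauer groups of cubic \'etale extensions, so they are killed by $3$. The group
$H^1(\kappa,\bar T)$ and the kernel of $H^1(\kappa,T_0)\to H^1(\kappa,T_2)$ consist of classes in
$\Br\kappa$ which are split by the quartic algebra of vertices. So they are killed by $4$.

Consequently every $\bar T$-torsor induces the trivial $T_2$-torsor, and every fiber of
$T_2/\bar T\to T'$ is a trivial $T_1$-torsor. By (F),
$$
\beta\,[T_2]=\int_{\bar T}[T_2]=[T_2/\bar T]=[T_1][T'].
$$
So $\alpha=[T_1]/[T_2]=[R_3][R_4]/((q-1)[R_{12}])$, and Section \ref{sec:perm} gives its marks.
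\end{proof}

\subsection{The coefficient of $t^5$}
By Section \ref{sec:fixed}, the boundary of $Y$ is a union of pieces induced from intransitive
subgroups. So $eh=e[Y]$. By Lemmas \ref{lem:c} and \ref{lem:S4},
$$
P\int_{\Sigma_4}e\,c\,h^r=\frac{t^4}{1+t^4}\,P\int_{D_4}e\,[Y]^r
+\frac12\Big(P\int_V-P\int_{A_4}\Big)\big(e(\beta-1)h^r\big).
$$
By Lemma \ref{lem:2gp}, applied to the subgroups of $D_4$, the first summand has no $t^5$ term.

The restriction of $e$ to $A_4$ is $e_V+e_{A_4}$, and $[A_4/V]\,e=3e_V$. So the odd part of the
second summand is
\begin{equation}\label{eqn:last}
\frac13P^-\int_Ve\,(\beta-1)h^r-\frac12P^-\int_{A_4}e_{A_4}(\beta-1)h^r .
\end{equation}

The intransitive subgroups $B$ of $A_4$ have order at most $3$, and $P^-\int_B[Y]^m=0$ for each
of them. For orders $1$ and $3$, this holds because $Y^m$ has no odd cohomology. For order $2$,
the orbits of $T$ in $Y$ are swapped in pairs or are tori with involution, so $[Y]$ is a
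permutation class. Hence Proposition \ref{prop:klein} remains true with $eh^m$ in place of
$[Y]^m$. It gives
\begin{align*}
\frac13P^-\int_Ve\,h^m&\equiv\frac{2^m}3(t^3+2t^5),\\
\frac12P^-\int_{A_4}e_{A_4}h^m&\equiv\frac12\Big(2^mt^3-\frac{2^m}3(t^3+2t^5)\Big)
=\frac{2^m}3(t^3-t^5).
\end{align*}
By Lemma \ref{lem:beta}, the terms of \eqref{eqn:last} which contain $\beta$ contribute
$$
\frac{2^{r+1}}3\Big((1-2t^2)(t^3+2t^5)-(1+t^2)(t^3-t^5)\Big)\equiv0 .
$$
The other two terms contribute
$$
-\frac{2^r}3\big((t^3+2t^5)-(t^3-t^5)\big)=-2^r\,t^5 .
$$
This proves Proposition \ref{prop:three}, and with it Theorem \ref{thm:main}.

\begin{rem}
The proof shows that, for all but finitely many $r$, the two character varieties for $n=4$ have
different virtual Betti numbers over $\FF_2$ in some odd degree. Over $\QQ$ all their virtual
Betti numbers agree, by \cite{FNZ}. The argument gives no bound on the exceptional values of $r$,
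because Lemma \ref{lem:sep} is applied to sequences that we have not computed. It does not decide
\eqref{eqn:mirror} for $\SL(n,\CC)$ with $n\geq5$, nor whether the localization can be removed
from Theorem \ref{thm:main}(1).
\end{rem}

\end{document}
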